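\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\y}{\mathtt{y}}

\title{String Attractors: Tight Grammar Bounds\\ and Stronger Inapproximability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kempa and Prezza showed that dictionary compressors approximate the size
$\gamma$ of the smallest string attractor within polylogarithmic factors,
and that $\gamma$ is hard to approximate within a small constant. We
improve both results. For straight-line programs, their bound
$\bigO(\gamma\log^2(n/\gamma))$ has so far been lowered to a single
logarithm only by allowing run-length rules. We prove that every string of
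length $n$ over $\sigma$ letters has an ordinary straight-line program of
size
\[
  \bigO\left(\frac{\gamma}{\log(2\gamma/\delta)}\,
  \log\frac{n\log\sigma}{\delta\log n}\right),
\]
where $\delta\le\gamma$ is the substring complexity, and that this bound is
optimal over the whole range of the four parameters. It follows that
straight-line programs, run-length grammars, LZ77, collage systems, and
macro schemes all have the same worst-case size in terms of $n$, $\sigma$,
and $\gamma$, namely
$\Theta(\gamma\log\frac{n\log\sigma}{\gamma\log n})$. We then show that, for
every $k\ge2$, including $k=n$, the smallest $k$-attractor is NP-hard to
approximate within $69/68-\epsilon$. The previous factor was $10669/10668$.
\end{abstract}

\section{Introduction}

A repetitive text can be compressed by describing most of it through
references to material stored elsewhere. There are many ways of doing so,
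and each defines a measure of repetitiveness: the size $g^*$ of the smallest
straight-line program (SLP), the size $g^*_{rl}$ of the smallest run-length
SLP, the number $z$ of Lempel--Ziv phrases, the size $c^*$ of the smallest
collage system, and the size $b^*$ of the smallest macro scheme. Kempa and
Prezza~\cite{KP} related all of them to one combinatorial quantity, the size
$\gamma$ of the smallest \emph{string attractor}. They proved that each
measure is $\Omega(\gamma)$, that $b^*,c^*\in\bigO(\gamma\log(n/\gamma))$,
and that $g^*,g^*_{rl},z\in\bigO(\gamma\log^2(n/\gamma))$.

Later work removed one logarithm for $g^*_{rl}$ and $z$. Christiansen et
al.~\cite{CEKNP} obtained $g^*_{rl}\in\bigO(\gamma\log(n/\gamma))$.
Kociumaka, Navarro, and Prezza~\cite{KNP} (see also~\cite{KNO}) sharpened
this to $\bigO(\delta\Lambda(\delta))$, where $\delta\le\gamma$ is the
substring complexity and, for length $n$ and alphabet size $\sigma$,
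\[
  \Lambda(x)=\max\left\{1,\ \log\frac{n\log\sigma}{x\log n}\right\}.
\]
In the other direction, Bannai et al.~\cite{Bannai} used Thue--Morse words
to show that $b^*$ can be $\Omega(\gamma\log(n/\gamma))$.

Ordinary grammars behave differently. There are strings with
$g^*\in\Omega(\delta\log^2\frac n\delta/\log\log\frac n\delta)$~\cite{KNP},
so an argument that only counts distinct substrings cannot give a single
logarithm. To our knowledge, the best published upper bound is
$\bigO(\delta\log^2\frac n\delta)$~\cite{KNP}, obtained by converting the
LZ77 parse into a grammar~\cite{Rytter}.

A second question is how well $\gamma$ itself can be approximated. Kempa
and Prezza proved that the smallest $k$-attractor, which has to capture only
the substrings of length at most $k$, is NP-hard to approximate within
$11809/11808-\epsilon$ for every $k\ge3$. Fuchs and
Whittington~\cite{FW} extended hardness to $k=2$ and raised the factor to
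$10669/10668-\epsilon$.

\paragraph{Our Contributions}

We determine the worst-case size of the smallest SLP as a function of $n$,
$\sigma$, $\delta$, and $\gamma$ together. It is
\[
  \Theta\left(\frac{\gamma\,\Lambda(\delta)}{\log(2\gamma/\delta)}\right)
\]
(Theorems~\ref{th:upper} and~\ref{th:lower}). In particular,
$g^*\in\bigO(\gamma\Lambda(\gamma))\subseteq\bigO(\gamma\log(n/\gamma))$.
This bound is attained even by macro schemes, for all values of $n$,
$\sigma$, and $\gamma$, which settles the worst-case approximation rate of
all five compressors above. The upper bound starts from a run-length grammar
and pays for its long repetitions one length scale at a time. At a given
scale, $\delta$ limits the number of different periods and $\gamma$ limits
the number of different exponents. Repetitions with the same period share a
table of powers, and this saves the factor $\log(2\gamma/\delta)$.

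We then raise the inapproximability factor to $69/68-\epsilon$ for every
$k\ge2$ (Theorem~\ref{th:hard}). The excess over $1$ is more than $150$
times the previous one. The reduction starts from linear equations and
encodes the value of a variable by the parity of the selected positions in a
long string. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\caption{Previous and new bounds. The first three new bounds are tight.}
\label{tab}
\begin{tabular}{lll}
\toprule
 & Previous & This paper\\
\midrule
$g^*$ in terms of $\gamma$ & $\bigO(\gamma\log^2(n/\gamma))$ \cite{KP}
  & $\bigO(\gamma\Lambda(\gamma))$\\
$g^*$ in terms of $\delta$ & $\bigO(\delta\log^2(n/\delta))$ \cite{KNP}
  & $\bigO(\delta\Lambda(\delta)^2/\log(2\Lambda(\delta)))$\\
$g^*$ in terms of both & &
  $\bigO(\gamma\Lambda(\delta)/\log(2\gamma/\delta))$\\
NP-hard ratio for $\gamma$ & $10669/10668-\epsilon$ \cite{FW}
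  & $69/68-\epsilon$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

Let $T[1..n]$ be a string over an alphabet of size $\sigma\ge2$. Logarithms
are binary unless written $\ln$, and logarithmic factors in asymptotic
bounds are understood to be at least $1$. A \emph{fragment} is a particular
occurrence of a substring.

A set $\Gamma\subseteq[1..n]$ is a \emph{$k$-attractor} if every nonempty
substring of length at most $k$ has an occurrence containing a position of
$\Gamma$. A \emph{string attractor} is an $n$-attractor, and $\gamma$ is the
minimum size of one. If $d_k$ is the number of distinct substrings of length
$k$, the \emph{substring complexity} is $\delta=\max_k d_k/k$. The number of
letters occurring in $T$ is at most $\delta$, and
$\delta\le\gamma\in\bigO(\delta\Lambda(\delta))$~\cite{CEKNP,KNP}.

An \emph{SLP} is an acyclic grammar with one rule $X\to AB$ per nonterminal,
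where $A$ and $B$ are letters or nonterminals. Its size is its number of
rules. Run-length SLPs also allow rules $X\to A^\ell$. Collage systems
further allow rules taking a substring of an expansion; we use the
convention that all expansions are substrings of $T$. A \emph{macro scheme}
is a set of directives, each of which either assigns a letter to one
position or copies a source fragment to a target fragment, such that every
position is resolved by a finite chain of copies ending in an assignment. It
is known~\cite{KP,NOP,Rytter} that
\begin{equation}\label{eq:chain}
  \gamma\in\bigO(b^*),\qquad\text{and each of } c^*,\ z,\ g^*_{rl}
  \text{ is both }\Omega(b^*)\text{ and }\bigO(g^*).
\end{equation}

\section{String Attractors and Dictionary Compressors}

We describe both bounds using two integers $m$ and $t$, which play the roles
of $\delta$ and $\gamma/\delta$.

\subsection{Reductions to Straight-Line Programs}

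Extend $T$ in both directions with a new letter $\#$. A \emph{boundary} is
an integer $i\in[0..n]$, viewed as the place between $T[i]$ and $T[i+1]$.
Its \emph{$\rho$-context}, for $\rho\ge1$, is $T[i-\rho+1..i+\rho]$. An
integer outside $[0..n]$ has $\#$ on both sides, so it never has the same
context as a boundary. The first two lemmas are variants of facts
from~\cite{KNP}; we include their short proofs.

\begin{lemma}\label{lem:zones}
Let $\delta\le m$. For every integer $\rho\ge1$ there is a set $Z_\rho$,
consisting of $\bigO(m)$ intervals of at most $\rho$ boundaries each, such
that every boundary has the same $\rho$-context as some element of $Z_\rho$.
\end{lemma}
\begin{proof}
Divide $[0..n]$ into intervals of $\rho$ boundaries, the last possibly
shorter. Keep an interval if one of its boundaries is the leftmost one with
its $\rho$-context. Every boundary in a kept interval is then the leftmost
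one with its $2\rho$-context. There are at most
$d_{4\rho}+4\rho\le4\rho(m+1)$ distinct $2\rho$-contexts, so we keep at most
$4m+5$ intervals.
\end{proof}

We parse $T$ by \emph{restricted recompression}~\cite{KRRW,KNP}, a variant
of Je\.z's technique~\cite{Jez}. It produces sets of boundaries
$[0..n]=B_0\supseteq B_1\supseteq\cdots$. The fragments between consecutive
elements of $B_k$ are the \emph{phrases of level $k$}. Let
$\ell_k=(8/7)^{\lceil k/2\rceil-1}$. In round $k\ge1$, a phrase of level
$k-1$ is \emph{active} if its length is at most $\ell_k$, and $B_k$ is
obtained from $B_{k-1}$ as follows.
\begin{enumerate}
\item If $k$ is odd, remove every boundary between two active phrases that
are equal as strings.
\item If $k$ is even, label each distinct active string \emph{left} or
\emph{right}, independently and uniformly at random. Remove every boundary
preceded by a left phrase and followed by a right phrase.
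\end{enumerate}
Put $\alpha_k=1+\sum_{j=1}^k\lfloor\ell_j\rfloor$. For $k\ge1$ we have
$\alpha_k\le17\ell_k$.

\begin{lemma}\label{lem:parse}
For every $k\ge0$:
\begin{enumerate}
\item[(a)] if two boundaries have the same $\alpha_k$-context, then both or
neither belong to $B_k$;
\item[(b)] every interval $I$ satisfies
$\mathbb E\,|B_k\cap I|\le2+4|I|/\ell_{k+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims hold for $k=0$, and we use induction.

For (a), let $i$ and $j$ have the same $\alpha_k$-context. Both or neither
lie in $B_{k-1}$. Suppose that $i$ is removed in round $k$. Its two adjacent
phrases have length at most $\lfloor\ell_k\rfloor$. By the inductive
hypothesis, applied within that distance of $i$, the same two phrases are
adjacent to $j$. Hence $j$ is removed too.

For (b), odd $k$ is immediate because $\ell_{k+1}=\ell_k$. Let $k$ be even.
We first check that adjacent active phrases of level $k-1$ are different.
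Whether a boundary is removed depends only on its two adjacent phrases.
Thus the earlier parsings of a phrase depend only on its content. Two equal
adjacent active phrases would therefore both consist of copies of one active
phrase of level $k-2$, and round $k-1$ would have removed the boundary
between them.

Let $y=|B_{k-1}\cap I|$. At most $|I|/\ell_k$ inactive phrases have both
ends in $I$, so at least $y-2-2|I|/\ell_k$ of these $y$ boundaries separate
two active phrases. Each of those is removed with probability $1/4$. Hence
\[
  \mathbb E\,|B_k\cap I|\le\frac34\,\mathbb E\,y+\frac12+\frac{|I|}{2\ell_k}
  \le2+\frac{7|I|}{2\ell_k}=2+\frac{4|I|}{\ell_{k+1}}.\qedhere
\]
\end{proof}

Suppose that odd round $k$ merges $a$ copies of $P$ into a phrase $P^a$ of
length greater than $80\ell_k$. We call $(P,k)$ the \emph{base} of this
phrase. Its \emph{run} is the maximal fragment of $T[1..n]$ that contains it
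and has period $|P|$. The next lemma says that the phrase almost fills its
run, and that any long piece of the run identifies the base.

\begin{lemma}\label{lem:runs}
Let $R$ and $R'$ be runs with bases $(P,k)$ and $(P',k')$, where $k\le k'$.
\begin{enumerate}
\item[(a)] $R$ extends fewer than $\alpha_k$ positions beyond each end of
its phrase.
\item[(b)] If $R$ and $R'$ have a common substring of length at least
$80\ell_{k'}$, then $(P,k)=(P',k')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $i$ be the right boundary of the phrase. If $R$ extended at least
$\alpha_k$ positions beyond $i$, the $\alpha_k$-contexts of $i$ and $i-|P|$
would lie in $R$ and be equal. Since $i\in B_k$ and $i-|P|\notin B_k$, this
contradicts Lemma~\ref{lem:parse}(a). The left end is symmetric.

(b) In the two occurrences of the common substring, consider the boundaries
at distance at least $\alpha_{k'}$ from both ends. There are at least
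$46\ell_{k'}$ of them, and by (a) they lie strictly inside the respective
phrases. By Lemma~\ref{lem:parse}(a), the two occurrences agree on their
membership in $B_j$ for every $j\le k'$. In $R$, none of them belongs to
$B_k$. In $R'$, they include two consecutive elements of $B_{k'-1}$
enclosing a copy of $P'$. It follows that $k'-1<k$, so $k=k'$. In $R$, the
enclosed phrase of level $k-1$ is a copy of $P$, and so $P=P'$.
\end{proof}

We can now prove the upper bound. The last step of the proof uses the
classical radix method for evaluating powers~\cite{Brauer,Yao}.

\begin{theorem}\label{th:upper}
Let $2\le\sigma\le m\le n$ and $t\ge1$ be integers. Every string $T$ of
length $n$ over $\sigma$ letters with $\delta\le m$ and $\gamma\le mt$ has
an SLP of size
\[
  \bigO\left(\frac{m\,t\,\Lambda(m)}{\log(2t)}\right).
\]
\end{theorem}
\begin{proof}
Put $\lambda=\lfloor\log_\sigma m\rfloor$, $H=\max\{\lambda,n/m\}$, and
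$L=1+\log(H/\lambda)$. Then $L\in\bigO(\Lambda(m))$. Indeed, if
$m\ge\sqrt n$ then $\lambda\ge\frac14\log_\sigma n$, and otherwise
$\Lambda(m)\in\Omega(\log n)$.

\medskip\noindent\emph{Counting phrases.}
Stop the parsing at the smallest level $K$ with $\ell_{K+1}\ge H$. By
Lemma~\ref{lem:parse}(b), $\mathbb E\,|B_K|\in\bigO(m)$. For each round $k$,
let $\rho=\lceil100\ell_k\rceil$ and let $N_k$ count the elements of
$B_{k-1}$ within distance $\rho$ of $Z_\rho$. Lemmas~\ref{lem:zones}
and~\ref{lem:parse} give $\mathbb E\,N_k\in\bigO(m)$, together with the
following property:
\begin{quote}
$(*)$ Every sequence of consecutive phrases of level $k-1$ of total length
at most $80\ell_k$ has a copy, parsed in the same way, all of whose phrase
boundaries are counted by $N_k$.
\end{quote}
Let $N$ be the sum of $|B_K|$ and of $N_k$ over the $\bigO(L)$ rounds
$k\le K$ with $\ell_k>\lambda$. Fix the random choices so that
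$N\in\bigO(mL)$.

A phrase longer than $\lambda$ either survives to level $K$ or is merged in
some round $k$. In the latter case it is active in that round, so
$\ell_k>\lambda$. By $(*)$, at most $N_k$ distinct strings are active in
round $k$. Thus at most $N$ distinct strings longer than $\lambda$ are
phrases.

We create a nonterminal for every distinct phrase. Then $|B_K|$ further
rules generate $T$. Each rule will concatenate two strictly shorter strings,
so the grammar will be acyclic. We begin by generating all strings of length
at most $\lambda$, using at most $2\sigma^\lambda\le2m$ rules. For each
longer phrase, fix one occurrence and the round $k$ that formed it. If $k$
is even, one rule suffices. Otherwise the phrase is a power $P^a$, and we
put $u=\max\{\ell_k,\lambda\}$.

\medskip\noindent\emph{Short powers.}
Call a power $P^j$ \emph{short} if $j\le a$ and $j|P|\le80u$. If
$\ell_k\le\lambda$, we can generate any short power on demand with at most
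$80$ rules. If $\ell_k>\lambda$, we generate all short powers for round $k$,
one rule per power. This costs at most $N_k$ rules: apply $(*)$ to the
longest short power of each $P$, and note that different strings $P$ use
different phrases. We will request at most two short powers per phrase, so
their total cost is $\bigO(N)$. This covers all phrases with $a|P|\le80u$.

\medskip\noindent\emph{Long powers.}
Suppose that $a|P|>80u$, and let $R$ be the run of the phrase. Put
\[
  Q=P^{\lceil u/|P|\rceil},\qquad
  e=\left\lfloor\frac{|R|-34u}{|Q|}\right\rfloor .
\]
We have $u\le|Q|\le2u$, and Lemma~\ref{lem:runs}(a) gives
$|R|-34u\le a|P|\le|R|$. Hence $P^a$ is $Q^e$ followed by a possibly empty
power of $P$ of length at most $36u$. Both this remainder and $Q$ are short.

It remains to generate $Q^e$ for each distinct triple $(P,k,e)$. There are
at most $N$ triples, and for each we fix one run $R$ giving rise to it. For
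a power of two $s$, call the triple \emph{alive at $s$} if
$80u\le s\le|R|/2$. Since $e\le|R|/u$, the value $\log e$ is at most a
constant plus the number of scales at which the triple is alive. All these
scales exceed $\lambda$.

We claim that at most $\min\{2\gamma+4,\ n/s\}$ triples are alive at $s$.
Let $\Gamma$ be a smallest attractor with positions $1$ and $n$ added. If
$R$ touches an end of $T$, keep this occurrence. Otherwise extend $R$ by one
letter on each side and choose an occurrence of the extension that meets
$\Gamma$. In both cases we obtain a copy of $R$ that is maximal with period
$|P|$ and that contains, or is adjacent to, a position of $\Gamma$.

The copies for two different triples alive at $s$ overlap in fewer than $s$
positions. Otherwise they would have the same base by
Lemma~\ref{lem:runs}(b). Two maximal fragments with period $|P|$ that
overlap in at least $|P|$ positions coincide, so they would have the same
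$e$ as well. Now, every copy has length at least $2s$. A copy containing or
adjacent to $i\in\Gamma$ therefore contains $[i-s..i-1]$ or $[i+1..i+s]$, so
there are at most two copies per element of $\Gamma$. Moreover, the first
$s$ positions of different copies are disjoint. This proves the claim.

We also claim that the triples alive at $s$ have only $\bigO(m)$ different
bases. For each such base take the right boundary of a corresponding run,
and an element of $Z_{2s}$ with the same $2s$-context. This element is
preceded by the last $2s$ letters of the run. By Lemma~\ref{lem:runs}(b),
the elements chosen for different bases are more than $s$ apart. Each
interval of $Z_{2s}$ thus contains at most two of them.

Let $e_{\max}$ denote the largest $e$ used with a given base. There are
$\bigO(L)$ scales between $\lambda$ and $H$, and the values $n/s$ at the
larger scales sum to $\bigO(m)$. The two claims yield
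\begin{equation}\label{eq:sums}
  \sum_{\text{triples}}\log e\in\bigO(mtL),\qquad
  \sum_{\text{bases}}(1+\log e_{\max})\in\bigO(mL).
\end{equation}
Take the radix $\beta=1+\lceil\sqrt t\,\rceil$. For each base, generate
$Q^{d\beta^j}$ for all $1\le d\le\beta$ and all $j\ge0$ with
$\beta^j\le e_{\max}$, using one rule per power. Any required $Q^e$ is a
concatenation of at most $1+\log e/\log\beta$ of these strings. By
\eqref{eq:sums}, the total number of rules is
\[
  \bigO\left(\beta mL+\frac{mtL}{\log\beta}\right)
  =\bigO\left(\frac{mtL}{\log(2t)}\right).\qedhere
\]
\end{proof}

The attractor appears only in the analysis. By trying all radices
$\beta\le n+1$ and keeping the best result, we obtain a randomized
polynomial-time construction of the stated expected size that does not need
to know $\gamma$.

\begin{corollary}\label{cor:upper}
Every string satisfies
\[
  g^*\in\bigO\left(\frac{\gamma\Lambda(\delta)}{\log(2\gamma/\delta)}\right),
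  \qquad g^*\in\bigO(\gamma\Lambda(\gamma)),\qquad
  g^*\in\bigO\left(\frac{\delta\Lambda(\delta)^2}{\log(2\Lambda(\delta))}\right).
\]
\end{corollary}
\begin{proof}
A unary string has an SLP of size $\bigO(\log n)$. For any other string,
restrict the alphabet to the letters that occur. This does not increase
$\Lambda$ and ensures $\sigma\le\delta$. Apply Theorem~\ref{th:upper} with
$(m,t)$ equal to $(\lceil\delta\rceil,\lceil\gamma/\delta\rceil)$, to
$(\gamma,1)$, and to $(\lceil\delta\rceil,\Theta(\Lambda(\delta)))$. The
last choice is allowed because $\gamma\in\bigO(\delta\Lambda(\delta))$.
\end{proof}

The reductions of~\cite{KP} from compressors to attractors now apply
unchanged. For example, $g^*\in\bigO(c^*\log(n/c^*))$, and
$g^*\in\bigO(r\log(n/r))$ if the Burrows--Wheeler transform has $r$ runs.

\subsection{Matching Lower Bounds}

We construct one family of strings that serves all parameter values. It is
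built from the strings with geometrically growing runs of~\cite{KNP}. We
turn such a string into a morphism and iterate it. A grammar must then pay
for the runs again in every iteration, whereas attractor positions can be
reused.

Fix $t\ge1$ and put $M=4^{t+2}$. For exponents
$4^j\le e_j<2\cdot4^j$, $j=1,\dots,t$, let
\[
  W=\y\x^{e_1}\,\y\x^{e_2}\cdots\y\x^{e_t}\,\y\x^{e_{t+1}},
  \qquad \varphi(a)=\y\y\y\,\x\,a\,\x\,W\quad(a\in\{\x,\y\}),
\]
where $e_{t+1}\ge M/2$ is chosen so that $|\varphi(a)|=M$. For $h\ge1$, let
$U=\varphi^h(\x)$. For $0\le i\le h$, the string $U$ is a concatenation of
\emph{blocks of level $i$}, each equal to $\varphi^i(\x)$ or
$\varphi^i(\y)$. These two words occur in $U$ only as blocks. This follows
by induction on $i$, because $\varphi(\x)\ne\varphi(\y)$ and $\y\y\y$ occurs
in a concatenation of images only at the start of an image. Note also that
each $\varphi(a)$ contains all four strings of length two.

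\begin{lemma}\label{lem:small}
For every choice of the exponents, $\delta(U)\in\bigO(1)$ and
$\gamma(U)\in\bigO(t)$.
\end{lemma}
\begin{proof}
Let $v\in\{\x,\y\}^2$. We first show that $\varphi(v)$ has $\bigO(j)$
distinct substrings of length $j$. This is clear if $j\ge M/2$. Otherwise, a
substring with at least two letters $\y$ contains two consecutive such
letters from the same image $\varphi(a)$. Since the exponents grow
geometrically, these lie among the first $\bigO(j)$ positions of the image.
There are thus $\bigO(j)$ such substrings, and at most $j+1$ others.

A substring of $U$ of length $k$, with $M^i\le k<M^{i+1}$, lies in some
$\varphi^{i+1}(v)$. It is determined by an offset smaller than $M^i$ and a
substring of $\varphi(v)$ of length $\lceil k/M^i\rceil$ or
$\lceil k/M^i\rceil+1$. Hence $d_k\in\bigO(k)$.

To construct an attractor, \emph{mark} in $\varphi(v)$ every position
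holding $\y$, the position before it, and the two positions after it. A
\emph{task of level $i$}, for $0\le i<h$, is a pair $(v,p)$ where $p$ is a
marked position of $\varphi(v)$. Here $v$ ranges over $\{\x,\y\}^2$ if
$i\le h-2$, and $v=\x$ if $i=h-1$. A position of $U$ \emph{serves} the task
if it lies in the $p$-th block of level $i$ of an occurrence of
$\varphi^{i+1}(v)$.

A set of positions serving all tasks is an attractor. To see this, take a
fragment $F\ne U$ and let $i$ be the highest level of a complete block in
$F$. Then $F$ lies in some $\varphi^{i+1}(v)$, with $v$ as above. The blocks
of level $i$ that $F$ meets spell a substring $V$ of $\varphi(v)$. The
complete ones spell a nonempty substring $V'$, obtained from $V$ by deleting
at most one letter at each end. If $V'$ contains a marked position, then a
position serving the corresponding task lies in an occurrence of $F$.
Otherwise $V$ is a power of $\x$. Shift $V$ to the beginning of its run of
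letters $\x$. Then $V'$ starts one or two positions after a $\y$, and the
previous case applies.

There are $\bigO(t)$ tasks per level. A position serving a task of level
$i+2$ may be chosen anywhere in a certain block of level $i+2$, and this
block contains $\varphi^{i+1}(v)$ for every $v\in\{\x,\y\}^2$. One position
can therefore serve any one task from each even level, or any one task from
each odd level. So $\bigO(t)$ positions serve all tasks.
\end{proof}

For the grammar lower bound we need a standard projection argument, close to
the one used in~\cite{KNP} for disjoint alphabets. Let $\mathcal W$ be a set
of words of equal length whose occurrences in a string $S$ are pairwise
disjoint. For a substring $F$ of $S$, let $\pi(F)$ be the sequence of words
of $\mathcal W$ occurring in $F$, viewed as a string over $\mathcal W$.
Consider an SLP for $S$ without unused rules, and identify nonterminals with
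their expansions. Every rule $X\to AB$ satisfies
$\pi(X)=\pi(A)\,\omega\,\pi(B)$, where $\omega$ is empty or is the word
crossing the split point. Call the rule \emph{essential} if at least two of
these three parts are nonempty. An essential rule can be simulated by two
rules and any other rule by none. Consequently,
\begin{equation}\label{eq:proj}
  g^*(\pi(S))\le2\cdot(\text{number of essential rules}).
\end{equation}

\begin{lemma}\label{lem:large}
The exponents can be chosen so that
$g^*(U)\in\Omega(h\,t^2/\log(2t))$.
\end{lemma}
\begin{proof}
Let $s(W)$ be the minimum size of an SLP whose string over $\{\x,\y\}$ has
length at most $4M$ and contains $W$. There are $2^{t(t+1)}$ choices of $W$,
all of the same length. SLPs of size at most $s$ generate at most
$(s+2)^{2s+1}$ strings, so at most $4M(s+2)^{2s+1}$ choices have
$s(W)\le s$. Since also $s(W)\ge1$, some choice has
$s(W)\in\Omega(t^2/\log(2t))$. Fix it.

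Take any SLP for $U$. For $1\le i<h$, descending from the root into the
longer child leads to a nonterminal $X_i$ of length between $2M^i$ and
$4M^i$. Let $X_h$ be the root. Each $X_i$ contains a complete block of level
$i$. Its projection onto $\{\varphi^{i-1}(\x),\varphi^{i-1}(\y)\}$ therefore
contains $W$ and has length at most $4M$. By \eqref{eq:proj}, the SLP below
$X_i$ has at least $s(W)/2$ essential rules. Their expansions have lengths
in $[2M^{i-1},4M^i]$. A length belongs to at most two of these intervals, so
the SLP has at least $h\,s(W)/4$ rules.
\end{proof}

\begin{theorem}\label{th:lower}
There is a constant $C>1$ with the following property. For all integers $n$,
$2\le\sigma\le m\le n$, and $1\le t\le\Lambda(m)/C$, there is a string of
length $n$ over $\sigma$ letters with
\[
  \delta\in\bigO(m),\qquad \gamma\in\bigO(mt),\qquad
  g^*\in\Omega\left(\frac{m\,t\,\Lambda(m)}{\log(2t)}\right),\qquad
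  b^*\in\Omega\left(\frac{m\,\Lambda(m)}{t}\right).
\]
\end{theorem}
\begin{proof}
Let $q=\lceil\log_\sigma(2m)\rceil$, so that $\sigma^{q/2}\le2m$. Choose
$2m$ distinct \emph{codewords} of the form
$11\,0a_1\,0a_2\cdots0a_q\,0$, with $a_j\in[0..\sigma-1]$. They have length
$w=2q+3\in\bigO(\log_\sigma n)$. Let $h$ be the largest integer with
$mwM^h\le n$. If $C$ is large enough, then $h\ge1$ and
$h\in\Omega(\Lambda(m)/t)$.

Let $U$ be as in Lemma~\ref{lem:large}. The string $T$ consists of $m$
\emph{tracks}, followed by zeros up to length $n$. Each track is a copy of
$U$ in which $\x$ and $\y$ are replaced by two codewords private to that
track. The string $11$ occurs only at the start of a codeword. Hence an
encoded block of level $i$, which has length $L_i=wM^i$, occurs in $T$ only
as a block of its own track.

\medskip\noindent\emph{Substring complexity and attractor.}
There are $\bigO(m)$ strings of length at most $q/2$. For $k>q/2$, a
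substring of length $k$ inside a track is determined by the track, an offset
smaller than $w$, and a substring of $U$ of length $\lceil k/w\rceil$ or
$\lceil k/w\rceil+1$. By Lemma~\ref{lem:small} there are $\bigO(mk)$ of
these. There are also $\bigO(mk)$ substrings that cross the end of a track
or lie in the padding. Thus $\delta\in\bigO(m)$.

To obtain an attractor, select one position for each substring of length at
most $q/2$, the last position of each track, and the first position of the
padding, if any. Then fix an attractor of $U$ of size $\bigO(t)$. In each
track, and in each codeword corresponding to one of its positions, select
the first position, the last position, and every
$(\lfloor q/2\rfloor+1)$-th position. A substring longer than $q/2$ inside a
track has an occurrence meeting one of these codewords. The intersection is
a prefix of the codeword, a suffix of it, or longer than $q/2$, so it
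contains a selected position. Thus $\gamma\in\bigO(mt)$.

\medskip\noindent\emph{Grammars.}
The projection of $T$ onto the two codewords of a track is $U$. If a rule is
essential for this projection, its split point lies strictly inside that
track in each of its occurrences. A rule is therefore essential for at most
one track. By \eqref{eq:proj} and Lemma~\ref{lem:large},
\[
  g^*(T)\ge\frac m2\,g^*(U)\in\Omega\left(\frac{m\,h\,t^2}{\log(2t)}\right)
  \subseteq\Omega\left(\frac{m\,t\,\Lambda(m)}{\log(2t)}\right).
\]

\noindent\emph{Macro schemes.}
Consider a scheme with $b$ directives, and fix a level $0\le i\le h$. Group
the positions of the tracks into $mL_i$ \emph{classes} according to their
track and their residue modulo $L_i$. Call such a position \emph{regular}
for a directive if it lies in a complete codeword inside the target and the
target contains a complete block of level $i$. The other track positions in
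the target are \emph{exceptional}. A regular position is copied from its own
class, because the block forces the shift to be a multiple of $L_i$ and the
codeword forces the source to be in the same track. An explicit assignment
has no regular position. By following a chain of copies, we see that every
class contains a position that is exceptional for some directive.

Let $n_D$ be the number of track positions in the target of a directive $D$.
If $n_D\ge2L_i$, then $D$ has at most $2w$ exceptional positions. Hence
\[
  mL_i\le2wb+\sum_{D:\ n_D<2L_i}n_D .
\]
Divide by $L_i$ and sum over $i=0,\dots,h$. Each directive contributes two
geometric series, each with first term at most $2$ and ratio $1/M$. We
obtain $m(h+1)\le5b$, as required.
\end{proof}

The restriction on $t$ loses only constant factors, since
$\gamma\in\bigO(\delta\Lambda(\delta))$ always holds. If $\Lambda(\delta)$
is bounded by a constant, Corollary~\ref{cor:upper} and \eqref{eq:chain}
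already give $g^*\in\Theta(\gamma)$. All three bounds of
Corollary~\ref{cor:upper} are therefore tight throughout their range. Taking
$t=1$ and using \eqref{eq:chain}, we also obtain the approximation rates of
the other compressors.

\begin{corollary}
Each of $b^*$, $c^*$, $z$, $g^*_{rl}$, and $g^*$ is
$\bigO(\gamma\Lambda(\gamma))$. For all $n$ and $2\le\sigma\le m\le n$ with
$\Lambda(m)\ge C$, there is a string of length $n$ over $\sigma$ letters
with $\gamma\in\bigO(m)$ for which all five measures are
$\Theta(m\Lambda(m))$.
\end{corollary}

\section{Computational Complexity}

If all substrings of length two in a text are distinct, then a set of
positions is an attractor exactly when it contains an occurrence of every
letter and one of every two adjacent positions. This is a special case of
the colorful edge cover formulation of~\cite{FW}. On such a text, a small
attractor must consist mostly of long stretches of alternate positions. We
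use the parity of these positions as the value of a Boolean variable. We
reduce from the following bounded-occurrence form of H\aa stad's theorem.

\begin{theorem}[H\aa stad~\cite{Hastad}; see also~\cite{BK,CC}]\label{th:lin}
For every $\eta\in(0,1/4)$ there is a constant $D$ such that the following
problem is NP-hard. The input is a system of $m$ linear equations modulo
$2$, with three variables per equation and at most $D$ occurrences per
variable. The task is to distinguish the case in which some assignment
violates at most $\eta m$ equations from the case in which every assignment
violates at least $(1/2-\eta)m$.
\end{theorem}

We make changes of parity expensive by a bipartite variant of the wheel
amplifiers of Berman and Karpinski~\cite{BK}. We analyze it by a
first-moment calculation in the style of~\cite{Bollobas}. For $N=4d$,
consider the cycle $p_1,q_1,p_2,q_2,\dots,p_N,q_N$. We call the vertices
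$p_i$ \emph{positive} and the vertices $q_i$ \emph{negative}, and write
$v^+$ for the successor of $v$. The $d$ edges $q_{4j}p_{4j+1}$, with indices
modulo $N$, are the \emph{ports}. Given a perfect matching $\mu$ between
positive and negative vertices, a \emph{cover} is a set $X$ of vertices
meeting all cycle edges and all matching edges. We write $A$ and $B$ for the
sets of positive and negative vertices outside $X$, and
\[
  E=|X|-N=N-|A|-|B|\ge0
\]
for the \emph{excess} of $X$.

\begin{lemma}\label{lem:amp}
For every $\eta>0$ and all sufficiently large $d$, there is a matching $\mu$
such that:
\begin{enumerate}
\item[(a)] at most $\eta d$ vertices $v$ satisfy $\mu(v^+)=\mu(v)^+$;
\item[(b)] every cover satisfies
$E+\eta d\ge\min\{\frac9{136}N,\ \frac9{32}|A|,\ \frac9{32}|B|\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\mu$ uniformly at random. The expected number of vertices in (a) is
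at most $2N/(N-1)$, so (a) holds with probability tending to $1$.

For (b), fix $|A|$ and $|B|$. We first count the sets $X$ with these
parameters that meet all cycle edges. Of the $|A|+E$ negative vertices in
$X$, exactly $|A|$ are followed by a vertex outside $X$. Of the $|B|+E$
positive vertices in $X$, exactly $|B|$ are. These two patterns determine
$X$ once we know which of $p_1,q_1$ is its first vertex. So there are at
most $2\binom{|A|+E}{E}\binom{|B|+E}{E}$ such sets. Each is a cover exactly
when $A$ is matched into the negative vertices of $X$, which has probability
$\binom{|A|+E}{E}/\binom N{|A|}$.

Write $a=|A|/N$, $b=|B|/N$, and $e=E/N=1-a-b$. By Stirling's formula, the
expected number of covers with these parameters is at most
$\exp(NF+\bigO(\log N))$, where
\[
  F=f_e(a)+f_e(b)-3e\ln e,\qquad f_e(x)=2(x+e)\ln(x+e)-x\ln x .
\]
This expression is symmetric in $a$ and $b$. Put $\kappa=9/32$. We claim
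that $F<0$ whenever $0<a\le1/2$ and $0\le e\le\min\{\kappa a,9/136\}$.

For fixed $a$, the derivative of $F$ in $e$ is $\ln(b(a+e)^2/e^3)$, which is
positive because $b>e$. We may thus assume $e=\min\{\kappa a,9/136\}$. The
two terms of the minimum agree at $(a,b,e)=(32,95,9)/136$, where
\begin{align*}
  136F&=82\ln41+208\ln104-32\ln32-95\ln95-27\ln9-136\ln136\\
      &<1270.55-1270.96<0 .
\end{align*}
Along the segment $e=\kappa a$, $0<a\le32/136$, the second derivative of $F$
in $a$ is
\[
  \frac{1-\kappa}{a}+\frac2{1-a}-\frac{(1+\kappa)^2}{b}>3+2-3>0 .
\]
Since $F$ tends to $0$ as $a\to0$ and is negative at the other end,
convexity makes it negative on the whole segment. Along the segment
$e=9/136$, $32/136\le a\le95/136$, the function $F$ is again convex, because
$f_e''(x)=2/(x+e)-1/x>0$ for $x>e$. It takes the same negative value at both
ends. This proves the claim.

A cover violating (b) has $e\le\min\{\kappa a,\kappa b,9/136\}$ and
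$\min\{a,b\}\ge\eta/(4\kappa)$. On this compact set, $F$ is at most a
negative constant. A union bound over the $\bigO(N^2)$ choices of $|A|$ and
$|B|$ shows that (b) also holds with probability tending to $1$.
\end{proof}

\begin{lemma}\label{lem:ports}
Let $X$ be a cover for a matching from Lemma~\ref{lem:amp}. Suppose that the
ports are labeled with bits, that $X$ contains the positive endpoint of
every port labeled $1$, and that it contains the negative endpoint of every
port labeled $0$. Then the less frequent label is used at most
$\frac{17}9(E+\eta d)$ times.
\end{lemma}
\begin{proof}
We first show that at most $|A|/4+E$ ports have label $0$. If $B$ is empty,
this follows from $d=(|A|+E)/4$. Otherwise, split the $|A|+E$ negative
vertices of $X$ into maximal groups with cyclically consecutive indices, and
let $\rho$ be the number of groups. Every vertex of $A$ lies between two
consecutive members of a group. Hence $|A|\le|A|+E-\rho$, that is,
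$\rho\le E$. A group of size $j$ contains at most $(j+3)/4$ endpoints of
ports. The number of ports labeled $0$ is therefore at most
$(|A|+E+3\rho)/4\le|A|/4+E$.

Symmetrically, at most $|B|/4+E$ ports have label $1$. Now apply
Lemma~\ref{lem:amp}(b). If $E+\eta d\ge\frac9{136}N$, then
$d/2\le\frac{17}9(E+\eta d)$. Otherwise
$\min\{|A|,|B|\}/4+E\le\frac89(E+\eta d)+E$. In both cases the bound
follows.
\end{proof}

\begin{theorem}\label{th:hard}
For every constant $\epsilon>0$ and every $k\ge2$, constant or not, it is
NP-hard to approximate the size of the smallest $k$-attractor within a
factor of $69/68-\epsilon$. This holds in particular for the smallest string
attractor, and even when each letter occurs at most three times.
\end{theorem}
\begin{proof}
Fix a small $\eta>0$ and take a system from Theorem~\ref{th:lin}. Repeat all
equations a sufficiently large constant number of times, and let $m$ be the
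resulting number of equations. We may then assume that there are at most
$\eta m$ variables and that Lemma~\ref{lem:amp} applies to the number $d_x$
of occurrences of each variable $x$. The numbers $d_x$ are still bounded by
a constant, so the matchings can be found by exhaustive search. Note that
$\sum_xd_x=3m$.

\medskip\noindent\emph{Construction.}
For each equation, introduce four letters $a,b,c,d$, one for each assignment
of its three variables that violates it. For $x+y+z=1$, let these stand for
$000,011,101,110$, respectively, and define the \emph{gadgets}
\[
  G_x=bcad,\qquad G_y=cdab,\qquad G_z=dbac .
\]
For $x+y+z=0$, complement the four assignments and reverse the three
gadgets. In both cases the nine substrings of length two are distinct.
Moreover, positions $1$ and $3$ of a gadget hold the violating assignments
in which its variable is $0$, and positions $2$ and $4$ hold those in which
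it is $1$. Suppose that we select positions $\{1,3\}$ in the gadget of each
variable set to $1$, and positions $\{2,4\}$ for each variable set to $0$.
Then all four letters are selected if the equation is satisfied, and exactly
one is missed otherwise.

For each variable $x$, take the cycle and matching of Lemma~\ref{lem:amp}
with parameter $d_x$. Introduce a new letter for every matching edge and
write it on both endpoints. Insert the $d_x$ gadgets of $x$ into the ports,
one per port. Declare positions $1,3$ of a gadget positive and positions
$2,4$ negative. This gives an \emph{extended cycle} of length $12d_x$ with
alternating signs. Cut it at the edge $p_1q_1$ to obtain a string. The text
$T$ is the concatenation of these strings, each followed by its own new
separator letter. Every letter occurs at most three times.

\medskip\noindent\emph{Completeness.}
Suppose that an assignment violates at most $\eta m$ equations. Select the
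positive positions of each variable set to $1$ and the negative positions of
each variable set to $0$. This gives $18m$ positions and includes an
endpoint of every matching edge. Add all separators and, for each violated
equation, one occurrence of its missing letter. Every letter is now
selected, as is one of every two adjacent positions. Thus $T$ has a string
attractor of size at most $(18+2\eta)m$.

\medskip\noindent\emph{Soundness.}
Let $\Gamma$ be a $2$-attractor of $T$. Consider an edge of the extended
cycle of $x$, other than the cut edge, and the two letters that it spells.
If both are in a gadget, this substring is unique in $T$. It is also unique
if exactly one is in a gadget. Indeed, only the negative occurrence of a
matching letter can precede a gadget, and only its positive occurrence can
follow one. Finally, the substring spelled by an original cycle edge $vv^+$
can be repeated only if $\mu(v^+)=\mu(v)^+$.

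By Lemma~\ref{lem:amp}(a), we can therefore add at most $1+\eta d_x$
vertices to the part of $\Gamma$ belonging to $x$ and obtain a set $Y_x$
meeting all edges of the extended cycle. It also meets every matching edge,
because $\Gamma$ captures every letter. We have
$\sum_x|Y_x|\le|\Gamma|+4\eta m$.

The set $Y_x$ contains at least two positions of each gadget of $x$. If it
contains exactly two, they are $\{1,3\}$, $\{2,4\}$, or $\{2,3\}$. Label the
gadget $1$ in the first case and $0$ in the second. If all three gadgets of
an equation are labeled in this way, their labels satisfy the equation,
since all four of its letters are selected. Label the remaining gadgets so
that every other equation is satisfied by its labels too. Each port inherits
the label of its gadget.

Let $X_x$ consist of the vertices of the original cycle that belong to
$Y_x$. For each gadget with at least three selected positions, add to $X_x$
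the endpoint of its port that Lemma~\ref{lem:ports} requires. For the other
gadgets that endpoint is already present: an unselected position $4$ forces
the positive endpoint, and an unselected position $1$ forces the negative
one. Thus $X_x$ is a cover satisfying the hypothesis of
Lemma~\ref{lem:ports}. Its size is at most $|Y_x|-2d_x$, so its excess is at
most $|Y_x|-6d_x$.

Assign to each variable its majority label. Every violated equation has a
gadget whose label differs from the value assigned to its variable. By
Lemma~\ref{lem:ports}, the number of violated equations is at most
\[
  \frac{17}9\sum_x\bigl(|Y_x|-6d_x+\eta d_x\bigr)
  \le\frac{17}9\bigl(|\Gamma|-18m+7\eta m\bigr).
\]
If every assignment violates at least $(1/2-\eta)m$ equations, it follows
that $|\Gamma|\ge(18+\frac9{34}-8\eta)m$.

Every string attractor is a $k$-attractor, and every $k$-attractor is a
$2$-attractor. For each $k\ge2$, the two cases are therefore separated by
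the ratio $(18+\frac9{34}-8\eta)/(18+2\eta)$, which tends to $69/68$ as
$\eta\to0$.
\end{proof}

\section{Conclusions}

When measured against the smallest attractor, ordinary grammars are as good
in the worst case as macro schemes, for every text length and alphabet size.
When measured against the substring complexity, they lose a factor of
$\Theta((\gamma/\delta)/\log(2\gamma/\delta))$ over the bound for run-length
grammars.

Our hardness result is not known to be tight, and we have not determined the
best ratio achievable in polynomial time for the smallest attractor. The
constant $69/68$ depends on the amplifier of Lemma~\ref{lem:amp}, so a
better amplifier would improve it directly. The reduction also uses a large
alphabet, and we do not know whether the same factor holds for binary
strings.

\end{document}
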